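\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\DD}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\fin}{\hfill$\square$}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{plemma}{Periodic Lemma}
\newtheorem*{rlemma}{Ray Lemma}
\newtheorem*{slemma}{Strip Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Surfaces with Prescribed Flecnodal Curve\\ and Prescribed Quadratic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

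\begin{document}
\maketitle

\noindent
{\footnotesize {\bf Abstract.}
Uribe-Vargas proved that the flecnodal curve crosses itself an odd number of times in a hyperbolic disc of a generic surface in $3$-space. We find the complete list of topological types of flecnodal curves in hyperbolic discs. More generally, in a hyperbolic domain of any topology, {\em every configuration of curves that has a crossing, the correct behaviour at the boundary and the correct homology classes mod $2$ is isotopic to the flecnodal curve of a nearby surface}. The quadratic points (hyperbonodes and ellipnodes) and their indices can also be chosen at will, subject only to the known Euler characteristic formulas. Here ``nearby'' refers to the $C^{2,\alpha}$ norm for any $\alpha<1$, and this range is sharp. As consequences, the hyperbolic Carath\'eodory conjecture of Ovsienko and Tabachnikov is false, and so is, for smooth surfaces, the index conjecture of Craizer and Garcia.\par}

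\section{Introduction}

At a hyperbolic point of a smooth surface in $\RP^3$ (or $\R^3$), two tangent lines have at least $3$-point contact with the surface. One of these {\em asymptotic lines} is called left and the other right. The points at which the contact of the left (right) line is still higher form the {\em left} ({\em right}) {\em flecnodal curve}. The two curves cross at the {\em hyperbonodes}. These are the hyperbolic {\em quadratic points}, that is, points at which some quadric approximates the surface to order three. The elliptic quadratic points are called {\em ellipnodes}.

Uribe-Vargas \cite{U} discovered that a hyperbolic disc of a generic surface, bounded by a parabolic curve, contains an odd number of hyperbonodes. The strongest form of this theorem known to us is due to Kazarian and Uribe-Vargas \cite{KU}: counted with signs, the hyperbonodes of any component of the hyperbolic domain give its Euler characteristic. They have a companion formula for ellipnodes; related formulas are in \cite{Panov,CG,U2}.

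All these theorems are prohibitions. We show that what they allow does occur, and that one can prescribe the whole flecnodal curve together with its crossings (Theorem~\ref{main}):
\medskip

\noindent
{\em Redraw the left and right flecnodal curves inside a component of the hyperbolic domain, without changing their homology classes mod $2$ and leaving at least one crossing. The new picture is isotopic to the flecnodal curve of a nearby surface with the same parabolic curve.}
\medskip

For discs this leads to a classification (Theorem~\ref{discs}):
\medskip

\noindent
{\em A pair of curves in a disc, with common end points, occurs as the flecnodal curve of a hyperbolic disc if and only if the signs of its end points add up to $\pm2$.}
\medskip

For the quadratic points no isotopy is needed, and degenerate points are allowed (Theorem~\ref{nodes}):
\medskip

\noindent
{\em Any finite set of points with integer weights, satisfying the formulas of \cite{KU}, is the set of quadratic points, with their indices, of a nearby surface.}
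\medskip

Ovsienko and Tabachnikov \cite{OT} conjectured that a generic compact hyperbolic surface in $\RP^3$ has at least $8$ quadratic points. Freitas and Garcia \cite{FG} disproved the analogue in the $3$-sphere, by deforming the Clifford torus; as pointed out in \cite{U2}, this left the conjecture itself open. We obtain (Corollary~\ref{tori}):
\medskip

\noindent
{\em Every compact hyperbolic surface in $\RP^3$ is a limit of hyperbolic surfaces without quadratic points.}
\medskip

We also obtain smooth ovaloids with a single quadratic point, which contradict a conjecture of Craizer and Garcia \cite{CG} (Corollary~\ref{ovaloids}).

The proofs belong to the circle of ideas of the $h$-principle. We use fast oscillations, as in Gromov's convex integration \cite{Gromov}, and we reach the desired curve by surgeries, as Eliashberg did for fold lines \cite{Eliashberg}. For Euclidean umbilics, smooth counterexamples to the conjectures of Loewner and Carath\'eodory were recently announced by Alp\"oge \cite{Alpoge}, who credits J.-P.~Smith, and simplified by Ando and Umehara \cite{AU}. They are built from a doubly periodic function with nowhere vanishing trace-free Hessian. Our Periodic Lemma provides a third order counterpart of that function.

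Section~\ref{background} fixes the terminology and quotes the theorems of \cite{U,KU} that we need. Section~\ref{results} contains the statements, with those proofs that take only a few lines. The remaining proofs occupy section~\ref{proofs}.

\section{Flecnodal curves and quadratic points of smooth surfaces}\label{background}

Smooth means $C^\infty$. Let $S$ be a smooth surface immersed in the oriented space $\RP^3$, with normal bundle $\nu$. Near any of its points, write it in affine coordinates as $z=Q(x,y)+C(x,y)+\ldots$, with $Q$ quadratic and $C$ cubic. The point is {\em elliptic}, {\em hyperbolic} or {\em parabolic} according as $Q$ is definite, indefinite or degenerate.
\medskip

\noindent
{\bf The cubic class}.\ ~
At a non-parabolic point, let $V$ be the space of $\nu$-valued cubic forms on the tangent plane, modulo the multiples of $Q$. These spaces form a plane bundle. The class of $C$ is a projectively invariant section $W$ of this bundle (see \cite{KU}). Its zeros are the quadratic points, which we call {\em nodes} for short.

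Over the hyperbolic domain, the restriction of cubic forms to the left and right asymptotic lines splits $V$ into two line bundles:
$$V=V_l\oplus V_r,\qquad W=(a,b).$$
The left and right flecnodal curves are $F_l=\{a=0\}$ and $F_r=\{b=0\}$. A section $(a,b)$ of $V_l\oplus V_r$ is {\em regular} if $a$ and $b$ vanish transversally along two mutually transverse curves. For a generic surface, $W$ is regular over the hyperbolic domain, and the nodes are non-degenerate zeros of $W$ that do not accumulate on the parabolic curve.
\medskip

\noindent
{\bf The symbol and the index of a node}.\ ~
Trivialise $\nu$ locally. For a covector $\xi$, let $\s(\xi)\in V$ be the class of $\xi^3$. Taking $Q=xy$ or $Q=x^2+y^2$, and evaluating $\xi^3$ on the (real or complex) null vectors of $Q$, one finds that in suitable linear coordinates
\begin{equation}\label{symbol}
\s(\xi)=(\xi_1^3,\xi_2^3)\in V_l\oplus V_r\qquad\mbox{or}\qquad \s(\xi)=(\xi_1+i\xi_2)^3 .
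\end{equation}
A local orientation of $S$ orients $V$, by the requirement that $\s$ have positive degree. The {\em index} of an isolated zero of a section of $V$ is its winding number; it does not depend on the local orientation. The index of an isolated node is that of $W$.

The kernels of the solutions $\xi$ of $\s(\xi)=W$ are the {\em Darboux directions}, the lines of zeros of the fundamental cubic form of \cite{KU}. By (\ref{symbol}), our index is that of the Darboux line field at a hyperbonode, and three times that of the Darboux $3$-web at an ellipnode. At a non-degenerate node it is the sign $\pm1$ used in \cite{KU}.

We use two standard facts on the Euler class. The sum of the indices of a section with finitely many zeros is not affected by changing the section on a compact set. And if a section has no zeros on the boundary of a compact connected subsurface, and the sum of its indices inside is zero, then its boundary values extend to that subsurface without zeros.
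\medskip

\noindent
{\bf Godrons}.\ ~
The asymptotic direction touches the parabolic curve of a generic surface at isolated points, the {\em godrons}. At the nearby parabolic points, take the asymptotic half-lines that enter the hyperbolic domain. The godron has {\em index} $+1$ if they point towards it, and $-1$ if they point away from it.

The parabolic curve has a {\em natural orientation}. An observer stands on the side of the tangent plane on which the semi-definite form $Q$ takes its values, and faces the hyperbolic domain; the curve is oriented towards the observer's right.

A {\em hyperbolic disc} is a component of the hyperbolic domain whose closure is a closed disc bounded by a parabolic curve.

\begin{thmA}[Uribe-Vargas \cite{U}]
Let $S$ be generic.

\noindent
$(a)$ At a godron, one branch of $F_l$ and one branch of $F_r$ join to form a curve simply tangent to the parabolic curve. In the direction of the natural orientation, this curve passes from $F_l$ to $F_r$ if the index is $+1$, and from $F_r$ to $F_l$ if it is $-1$.

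\noindent
$(b)$ The indices of the godrons on the boundary of a hyperbolic disc add up to $2$, and the number of hyperbonodes in the disc is odd.
\end{thmA}

For a component $H$ of the hyperbolic domain and a component $E$ of the elliptic domain, put
$$\iota(H)=\chi(H),\qquad \iota(E)=3\chi(E)+(\mbox{sum of the indices of the godrons on }\partial E).$$

\begin{thmB}[Kazarian and Uribe-Vargas {\cite[Theorem 1]{KU}}]
Let $\Omega$ be a component of the hyperbolic or of the elliptic domain of a generic compact surface. The indices of the nodes in $\Omega$ add up to $\iota(\Omega)$.
\end{thmB}

\section{Statement of results}\label{results}

{\bf Small deformations}.\ ~
Let $\Omega$ be a component, with compact closure, of the hyperbolic or of the elliptic domain of $S$. Fix a Riemannian metric on $\RP^3$. A smooth section $u$ of $\nu$ with compact support in $\Omega$ defines a surface $S_u:x\mapsto\exp_xu(x)$, whose points we identify with those of $S$. If $u$ is small in the $C^2$ sense, then $S_u$ has the same parabolic curve, godrons, and elliptic and hyperbolic domains as $S$. More precisely, we fix an open, fibrewise convex neighbourhood $\mathcal O$ of the zero section of $J^2\nu|_\Omega$, consisting of jets that stay in a tubular neighbourhood of $S$ and define non-parabolic points. We consider only sections $u$ whose $2$-jets lie in $\mathcal O$.

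\begin{definition*}
A property is obtained by a {\em small deformation in $\Omega$} if, for every $\alpha\in(0,1)$, it holds for surfaces $S_u$ as above with $\|u\|_{C^{2,\alpha}}$ arbitrarily small.
\end{definition*}

\subsection{Realisation of flecnodal diagrams}

Let $H$ be a component, with compact closure, of the hyperbolic domain of a generic surface $S$. It need not be orientable.

\begin{definition*}
A {\em diagram} in $H$ is a pair $\Delta=(\G_l,\G_r)$ of smooth curves without boundary, closed as subsets of $H$, not necessarily connected, and transverse to each other. The points of $\G_l\cap\G_r$ are its {\em crossings}. The diagram is {\em admissible} if it coincides with the {\em flecnodal diagram} $(F_l,F_r)$ outside a compact subset of $H$, and the cycles $\G_l+F_l$ and $\G_r+F_r$ vanish in $H_1(H;\Z_2)$.
\end{definition*}

Isotopies of diagrams are understood to come from compactly supported isotopies of $H$. Every regular section of $V$ has a diagram, formed by the zeros of its two components.

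\begin{proposition}\label{sections}
A diagram is admissible if and only if it is the diagram of a regular section of $V$ equal to $W$ outside a compact subset of $H$.
\end{proposition}

\begin{proof}
Suppose that $\G_l=F_l$ outside a compact set. The curve $\G_l$ is the transverse zero set of a section $a'$ of some line bundle. Outside the compact set, this bundle is identified with $V_l$ by sending $a'$ to $a$. The obstruction to extending this identification over $H$ (after enlarging the compact set) is the class in $H^1_c(H;\Z_2)$ that is Poincar\'e dual to $\G_l+F_l$. The same holds for $\G_r$.
\end{proof}

\begin{theorem}\label{main}
Let $\Delta$ be a diagram in $H$ with at least one crossing. A generic surface whose flecnodal diagram in $H$ is isotopic to $\Delta$ is obtained by a small deformation in $H$ if and only if $\Delta$ is admissible.
\end{theorem}

If $S$ is compact and $\chi(H)\neq0$, then every admissible diagram has a crossing, by Proposition~\ref{sections} and Theorem~B. In that case Theorem~\ref{main} covers all diagrams.

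\subsection{Classification of hyperbolic discs}

\begin{definition*}
A {\em disc diagram} is a pair $(\G_l,\G_r)$ of smooth compact curves in the closed disc $\DD$, not necessarily connected, transverse to each other and to $\partial\DD$, and such that
$$\partial\G_l=\G_l\cap\partial\DD=\G_r\cap\partial\DD=\partial\G_r .$$
Orient $\partial\DD$, and go past an end point in that direction along a small half-circle inside $\DD$. The {\em sign} of the end point is $+1$ if $\G_l$ is met first, and $-1$ otherwise.
\end{definition*}

Reversing the orientation changes all the signs.

\begin{theorem}\label{discs}
A disc diagram is homeomorphic to the closure of a hyperbolic disc of a generic surface in $\R^3$, with its left and right flecnodal curves, if and only if the sum of the signs of its end points is $\pm2$.
\end{theorem}

Thus the cyclic order of the positive and negative godrons, the way they are joined by flecnodal arcs, the pattern of the crossings and the nesting of the flecnodal ovals obey no further law.

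\subsection{Prescribed hyperbonodes and ellipnodes}

\begin{theorem}\label{nodes}
Let $\Omega$ be a component of the hyperbolic or of the elliptic domain of a generic compact surface. Take distinct points $x_1,\ldots,x_k\in\Omega$ $(k\geq0)$ and integers $m_1,\ldots,m_k$. A surface whose nodes in $\Omega$ are exactly $x_1,\ldots,x_k$, with indices $m_1,\ldots,m_k$, is obtained by a small deformation in $\Omega$ if and only if
$$m_1+\ldots+m_k=\iota(\Omega).$$
The nodes with $m_i=\pm1$ can be taken non-degenerate.
\end{theorem}

Different components can of course be treated simultaneously.

\begin{corollary}\label{number}
The numbers of nodes in $\Omega$ of the generic surfaces obtained by small deformations are exactly $|\iota(\Omega)|$, $|\iota(\Omega)|+2$, $|\iota(\Omega)|+4,\ldots$ In particular, any hyperbolic disc of a generic compact surface can be given any odd number of hyperbonodes.
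\end{corollary}

\begin{proof}
Apply Theorem~\ref{nodes} with all $m_i=\pm1$. The number of non-degenerate nodes survives the $C^\infty$-small perturbation that makes the surface generic.
\end{proof}

\begin{corollary}\label{tori}
For every $\alpha<1$, each compact everywhere hyperbolic surface in $\RP^3$ is a $C^{2,\alpha}$ limit of generic hyperbolic surfaces without quadratic points.
\end{corollary}

\begin{proof}
The surface carries a line field, so its Euler characteristic is zero. Make it generic and apply Corollary~\ref{number}.
\end{proof}

Starting from the hyperboloid, we get embedded tori that disprove the conjecture of \cite{OT}.

Craizer and Garcia \cite[\S4]{CG} conjectured that the index of the Darboux $3$-web at an isolated ellipnode is at most $1$, that is, $m\leq3$ in our normalisation. They proved this for semi-homogeneous cubic forms, and deduced that under this hypothesis an ovaloid has at least two quadratic points. By Theorem~\ref{nodes}, every integer $m$ occurs on smooth surfaces. Since $\iota=6$ for an ovaloid, we also have:

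\begin{corollary}\label{ovaloids}
For every $\alpha<1$, each smooth closed surface of positive curvature in $\R^3$ is a $C^{2,\alpha}$ limit of such surfaces having exactly one quadratic point.
\end{corollary}

At the degenerate nodes that we construct, the surface has contact of infinite order with a quadric. So they give no information on the index conjecture for analytic surfaces.

\subsection{On the sharpness of the statements}

\begin{remark*}
Theorems~\ref{main} and \ref{nodes} fail for $\alpha=1$. A smooth $u$ that is small in $C^{2,1}$ is small in $C^3$. The cubic class of $S_u$ is then uniformly close to $W$, so $S_u$ has a node near each non-degenerate node of $S$.
\end{remark*}

\begin{remark*}
The isotopy in Theorem~\ref{main} cannot be omitted. On a graph $z=f(x,y)$, let $p$ be the slope of the left asymptotic direction. Differentiating $f_{xx}+2f_{xy}p+f_{yy}p^2=0$ in that direction shows that $a$ is a nowhere zero multiple of $p_x+(p^2/2)_y$. As a distribution, this function depends continuously on $f\in C^2$, and it changes sign across $F_l$. Hence the left flecnodal curve of every sufficiently $C^2$-close surface passes near a given point of $F_l$.

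For the same reason the hypothesis on the crossing cannot simply be dropped. On a generic torus near the hyperboloid, $V_l$ and $V_r$ are trivial, so the empty diagram is admissible. If $F_l\neq\emptyset$, no small deformation realises it. We do not classify the realisable diagrams without crossings.
\end{remark*}

\section{The proofs of the theorems}\label{proofs}

{\bf Preparatory conventions}.\ ~
The plane $V$ of $S_u$ at $x$ depends only on $j^2u(x)$, so these planes form a bundle over $\mathcal O$. As $\mathcal O$ is fibrewise convex, we may identify this bundle with the pull-back of $V\to\Omega$, respecting the splitting in the hyperbolic case. The cubic class of $S_u$ becomes a section $W(u)$ of the fixed bundle $V\to\Omega$, with $W(0)=W$.

Adding a cubic term to $u$ at a point adds a fixed non-zero multiple of that term to the form $C$. Hence, in any local coordinates and any local trivialisation of $\nu$,
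\begin{equation}\label{operator}
W(u)=A(j^2u)\,D^3u+B(j^2u),
\end{equation}
with $A$ and $B$ smooth (the jet $j^2u$ includes the base point). From now on $\s(\xi)=A(j^2u)\,\xi^{\otimes3}$. This map has one of the forms (\ref{symbol}), and so:
\smallskip

(S1) {\em The map $\s$, from covectors to $V$, is onto.}

(S2) {\em The two components of $\s$ are cubic forms without a common complex factor.}
\smallskip

A family of smooth sections $w_\e$, supported in a fixed compact subset of $\Omega$, is {\em negligible} if it is bounded in $C^3$ and tends to zero in $C^2$ as $\e\to0$. By interpolation, it then tends to zero in $C^{2,\alpha}$ for all $\alpha<1$. Each of our deformations is a finite sum of members of such families, chosen one after another. It is therefore as small as we wish in $C^{2,\alpha}$, and its $2$-jet stays in $\mathcal O$. Below, ``arbitrarily small'' refers to this norm, and $\kappa$ denotes a cut-off function equal to $1$ near the origin.

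The ``only if'' parts of Theorems~\ref{main} and \ref{nodes} are now immediate. Since $W(u)=W$ outside a compact set, they follow from Proposition~\ref{sections} and Theorem~B, respectively.

\subsection{Removing the zeros of the cubic class}

We begin with constant coefficients. A cubic form $p$ in two variables defines a third order operator $p(\partial)$ on the plane.

\begin{plemma}
Let $p$ and $q$ be real cubic forms without a common complex factor. There is a smooth doubly periodic function $\psi$ on $\R^2$ such that $p(\partial)\psi>0$ wherever $q(\partial)\psi=0$.
\end{plemma}

\begin{proof}
The form $p$ has a real zero, at which $q\neq0$. After a linear change of coordinates and a rescaling of $q$, we have $p(0,1)=0$ and $q(0,1)=1$. In the new coordinates $(s,t)$,
$$p(\partial)\cos t=0,\qquad q(\partial)\cos t=\sin t .$$

The polynomials $P(\tau)=p(i,\tau)$ and $R(\tau)=q(i,\tau)$ have no common root, $P\neq0$, $\deg P\leq2$ and $\deg R=3$. It follows that $P$, $\tau P$ and $R$ are linearly independent over $\mathbb C$. Indeed, a relation $R=(c_0+c_1\tau)P$ would force $\deg P=2$ and give a common root. So, by choosing its $3$-jets at $0$ and $\pi$, we find a smooth $2\pi$-periodic complex function $h(t)$ with
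$$P(\partial_t)h=0,\quad \partial_tP(\partial_t)h=-1,\quad R(\partial_t)h=(-1)^j\qquad\mbox{at } t=j\pi,\ j\in\Z .$$
On the lines $t=j\pi$, the function $v_1=\mathrm{Re}\,(e^{is}h(t))$ satisfies
$$p(\partial)v_1=0,\qquad \partial_t\,p(\partial)v_1=-\cos s,\qquad q(\partial)v_1=(-1)^j\cos s .$$
Similarly, since the polynomial $p(2i,\tau)$ is not zero, there is a periodic function $v_2=\mathrm{Re}\,(e^{2is}h_2(t))$ with $p(\partial)v_2=-\frac12\cos2s$ on these lines.

Put $\psi=\cos t+\mu v_1+\mu^2v_2$, with $\mu>0$ small. At a zero of $q(\partial)\psi=\sin t+O(\mu)$ we have $t=j\pi+\theta$ with $\theta=O(\mu)$. Substituting this back gives $\theta=-\mu\cos s+O(\mu^2)$. At such a point, uniformly in $s$,
$$p(\partial)\psi=-\mu\theta\cos s-\frac{\mu^2}{2}\cos2s+O(\mu^3)=\frac{\mu^2}{2}+O(\mu^3),$$
which is positive.
\end{proof}

The next lemma holds for any operator of the form (\ref{operator}) satisfying (S1) and (S2).

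\begin{rlemma}
Let $N\subset\Omega$ be compact and $Z\subset\Omega$ closed. Let $e$ be a continuous section of $V$ without zeros on $N$, and suppose that $W(u)=e$ on $N\cap Z$. Then there is an arbitrarily small $w$, with compact support disjoint from $Z$, such that
$$W(u+w)(x)\notin\R_{\leq0}\,e(x)\qquad\mbox{for all }x\in N .$$
In other words, the linear homotopy from $e$ to $W(u+w)$ has no zeros on $N$.
\end{rlemma}

\begin{proof}
Fix a Euclidean structure on $V$. For $0<\delta<\pi/2$ and $e(x)\neq0$, let $K_\delta(x)$ be the open convex cone of non-zero vectors making an angle less than $\delta$ with $e(x)$.
\medskip

\noindent
{\bf Step 1: choice of the cone}.\ ~
For $x\in N$, take a chart around $x$ and a basis of $V_x$ whose first vector is $e(x)$. Apply the Periodic Lemma to the components $p,q$ of $\s$ in this basis. The vectors $A(j^2u(x))D^3\psi(y)$, $y\in\R^2$, form a compact set disjoint from the ray $\R_{\leq0}\,e(x)$. By continuity and the compactness of $N$, there are finitely many charts $U_k$ covering $N$, on which $e\neq0$, periodic functions $\psi_k$ and a number $\delta$ such that
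\begin{equation}\label{cone}
A(j^2u'(x))\,D^3\psi_k(y)\notin-\overline{K_\delta(x)}\qquad(x\in U_k,\ y\in\R^2)
\end{equation}
for all $u'$ sufficiently $C^2$-close to $u$.

By (S1), at each $x\in N$ there is a covector $\xi$ with $\s(\xi)=e(x)$. The condition $\s(\xi)\in K_\delta$ is open in the point, in the covector and in the $2$-jet. So we can cover $N$ by open coordinate parallelograms $\Pi_1,\ldots,\Pi_d$, each with closure in some $U_k$, such that every side has a constant conormal $\xi$ with $\s(\xi)\in K_\delta$ along that side. This too remains true for all $u'$ sufficiently $C^2$-close to $u$.

All the changes made below are small enough to keep these two properties, and we continue to write $u$ for the changed section. Call a point of $N$ {\em bad} if $W(u)\notin K_\delta$ there. The bad points form a compact set disjoint from $Z$.
\medskip

\noindent
{\bf Step 2: clearing the sides}.\ ~
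We remove the bad points from the sides of the parallelograms, one side at a time. Let $Z'$ be the union of $Z$ and the closed sides already treated; it contains no bad point. Take affine coordinates $(s,n)$ in which the next side $I$ lies on the line $n=0$, with $\s(dn)\in K_\delta$ along $I$. Let $m(s)\geq0$ be smooth, equal to $1$ at the bad points of $I$, and supported so close to them that $\mathrm{supp}\,m\times\{0\}$ lies in the chart and misses $Z'$. For fixed $\lambda>0$, the family
$$w_\e=\lambda\,m(s)\,\kappa(n/\e)\,n^3/6$$
is negligible, and its support misses $Z'$ for small $\e$. Its $2$-jet vanishes on $I$, so by (\ref{operator})
$$W(u+w_\e)=W(u)+\lambda\,m\,\s(dn)\qquad\mbox{on }I.$$
The points of $I\cap N$ that were not bad do not become bad, because $K_\delta$ is a convex cone. Those that were bad cease to be so if $\lambda$ is large. We fix such a $\lambda$, then a small $\e$, and pass to the next side.
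\medskip

\noindent
{\bf Step 3: oscillation in the cells}.\ ~
The set $Y$ of bad points now misses $Z$ and all the $\partial\Pi_j$. It is therefore covered by the disjoint open sets
$$\Pi_j'=\Pi_j\smallsetminus(Z\cup\overline\Pi_1\cup\ldots\cup\overline\Pi_{j-1}),$$
and each $Y\cap\Pi'_j$ is compact. Choose smooth functions $\kappa_j\geq0$ with compact support in $\Pi_j'$, equal to $1$ on $Y\cap\Pi'_j$. Outside their supports the conclusion already holds, and we can treat each $j$ separately.

Let $\psi$ be the periodic function of the chart of $\Pi_j$. For fixed $\lambda>0$, the family $w_\e(x)=\lambda\e^3\kappa_j(x)\psi(x/\e)$ is negligible, and $W(u+w_\e)(x)=\Phi(x,x/\e)+O(\e)$, where
$$\Phi(x,y)=W(u)(x)+\lambda\kappa_j(x)\,A(j^2u(x))\,D^3\psi(y).$$
We claim that, for large $\lambda$, $\Phi(x,y)\notin\R_{\leq0}\,e(x)$ for all $x\in N\cap\mathrm{supp}\,\kappa_j$ and all $y$.

If $x$ is not bad and $\Phi(x,y)=-re(x)$ with $r\geq0$, then
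$$\lambda\kappa_j(x)\,A(j^2u(x))\,D^3\psi(y)=-\bigl(W(u)(x)+re(x)\bigr)\in-K_\delta(x).$$
This forces $\kappa_j(x)>0$ and contradicts (\ref{cone}). If $x$ is bad, then $\kappa_j(x)=1$, and $\Phi/\lambda$ tends uniformly to $A(j^2u(x))D^3\psi(y)$ as $\lambda\to\infty$. By (\ref{cone}) and compactness, these vectors stay at a positive distance from the ray. The claim follows.

Fix such a $\lambda$. Since $\Phi$ is periodic in $y$, its distance from the ray has a positive lower bound. This absorbs the term $O(\e)$ when $\e$ is small.
\end{proof}

\subsection{Local models of nodes}\label{models}

If a function $v$ has zero $2$-jet at $x_0$, then the family $\kappa((x-x_0)/\e)\,v(x)$ is negligible. So {\em an arbitrarily small deformation replaces the germ of $S$ at a point by any other germ with the same $2$-jet}. We need germs of two kinds.

\begin{lemma}\label{jet}
For any $x_0\in\Omega$ and any linear map $\Lambda:T_{x_0}S\to V_{x_0}$, there is a germ $v$ with zero $2$-jet such that $W(v)$ vanishes at $x_0$ and has differential $\Lambda$ there.
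\end{lemma}

\begin{proof}
By (S1), the cubic term of $v$ can be chosen to make $W(v)(x_0)=0$. Let $p,q$ be the components of $\s$ at $x_0$. A quartic term $v_4$ adds to the four entries of the differential the numbers $\partial_ip(\partial)v_4$ and $\partial_iq(\partial)v_4$, $i=1,2$. These can be prescribed freely, because the quartic forms $\xi_1p$, $\xi_2p$, $\xi_1q$, $\xi_2q$ are linearly independent by (S2).
\end{proof}

\begin{lemma}\label{anyindex}
For any non-degenerate quadratic form $Q$ on $\R^2$ and any $m\in\Z$, there is a smooth function $w$, flat at the origin, such that the origin is an isolated node of index $m$ of the surface $z=Q+w$.
\end{lemma}

\begin{proof}
The cubic class of this graph is the class of $D^3w$ modulo the multiples of $D^2Q+D^2w$. After trivialising the planes $V$, it takes the form $W(w)=A(D^2w)D^3w$. Put $Lw=A(0)D^3w$. There is a constant $M$ such that, where $D^2w$ is small,
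\begin{equation}\label{error}
|W(w)-Lw|\leq M\,|D^2w|\,|D^3w| .
\end{equation}

The Ray Lemma applies to the linear operator $L$ on $\R^2$. Using it on the unit circle, with $Z=\emptyset$, we get a function $\f$ such that $L\f$ has no zeros on this circle and has winding number $m$.

Let $N$ be the annulus $\frac12\leq|x|\leq1$. For $k\geq2$, take a function equal to $\f$ near the outer circle and to $2^{-k-2}\f(2x)$ near the inner one. Its image under $L$ has winding number $m$ on both circles, so it extends from $\partial N$ to a section $e$ without zeros on $N$. The Ray Lemma, with $Z=\partial N$, gives a function $\f_k$ with the same germ along $\partial N$ and with $L\f_k\neq0$ on $N$. Choose $\e_k>0$ such that
$$\e_k\|\f_k\|_{C^k(N)}\leq1/k\qquad\mbox{and}\qquad M\e_k|D^2\f_k|\,|D^3\f_k|<|L\f_k|\ \mbox{ on }N.$$

Define integers $k_j$ and numbers $c_j$ by $k_0=2$, $c_0=\e_2$ and
$$c_{j+1}=2^{-k_j-2}c_j,\qquad
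k_{j+1}=\begin{cases}k_j+1&\mbox{if }\ 2^{(j+1)(k_j+1)}c_{j+1}\leq\e_{k_j+1},\\ k_j&\mbox{otherwise.}\end{cases}$$
By induction, $2^{jk_j}c_j\leq\e_{k_j}$ for all $j$. As long as $k_j$ keeps a value $k$, the number $2^{j(k+1)}c_j$ is halved at each step; hence $k_j\to\infty$. Put $w(0)=0$ and
$$w(x)=c_j\,\f_{k_j}(2^jx)\qquad\mbox{for }\ 2^{-j-1}\leq|x|\leq2^{-j}.$$
Consecutive formulas agree near their common circle. On the $j$-th annulus, the derivatives of $w$ of order at most $k_j$ are bounded by $1/k_j$. So $w$ is smooth and flat at the origin.

On that annulus we also have $|D^2w(x)|\leq\e_{k_j}|D^2\f_{k_j}(2^jx)|$, while $D^3w$ and $Lw$ scale by the same factor $8^jc_j$. Thus (\ref{error}) gives $|W(w)-Lw|<|Lw|$ in a punctured neighbourhood of the origin. There $W(w)$ has no zeros, and its winding number is that of $Lw$, namely $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{nodes}}

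By \S\ref{models}, there is an arbitrarily small $u$ for which each $x_i$ is an isolated node of index $m_i$. For $m_i=\pm1$ we use Lemma~\ref{jet}, which gives a non-degenerate node.

Take a compact connected subsurface of $\Omega$ whose interior contains the $x_i$, the support of $u$ and the nodes of $S$ in $\Omega$. Remove from it small open discs around the $x_i$, whose closures contain no other zero of $W(u)$. Call the result $N$, and let $Z$ be the closure of $\Omega\smallsetminus N$ in $\Omega$.

By Theorem~B, the Euler number of $V$ over $N$, relative to the boundary values of $W(u)$, is $\iota(\Omega)-\sum m_i=0$. So there is a section $e$ equal to $W(u)$ on $Z$ and without zeros on $N$. The Ray Lemma removes all the nodes from $N$ and changes nothing near $Z$. \fin

\subsection{Surgery of the flecnodal curve}

The Ray Lemma controls the crossings, but it may create many new components of $F_l$ and $F_r$. We deal with them by three moves on diagrams. We describe the left moves; the right ones are symmetric.

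A {\em birth} adds to $\G_l$ the boundary of a disc disjoint from the diagram, and a {\em death} is the inverse move. For a {\em band move}, take an embedded rectangle $T$ that has two opposite sides on $\G_l$ and meets the diagram nowhere else. Replace these sides by the other two, and round the corners. Up to isotopy, the move is determined by any embedded arc crossing $T$ from one of the first two sides to the other; we speak of the move {\em along} that arc. The inverse of a band move is a band move.

In \cite{U}, band moves are a combinatorial device, applied to diagrams only. We shall perform them on the surface. First we show that deaths are superfluous.

\begin{lemma}\label{death}
If a diagram in $H$ has a crossing, then any death can be replaced, up to isotopy, by finitely many band moves.
\end{lemma}

\begin{proof}
Let $O$ be the dying circle, say a left one, and let $\Delta=(\G_l,\G_r)$ be the rest of the diagram. An arc transverse to $\Delta$ and avoiding the crossings spells a word in the letters $l,r$, according to the curves met by its interior. Deleting pairs of adjacent equal letters reduces this word to an alternating one.

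Take a small disc around a crossing, in which $\Delta$ is a pair of diameters. Join $O$ to its boundary by an embedded arc, outside this disc and the disc bounded by $O$. Continue the arc as an inward spiral around the crossing. According to its direction, the spiral spells $lrlr\ldots$ or $rlrl\ldots$, so we can make it spell the reduced word of the first part backwards. Then go to $\G_l$ inside the last quadrant, still decreasing the radius. We obtain an embedded arc $\gamma$ from $O$ to $\G_l$ whose word reduces to the empty word.

The band move along the piece of $\gamma$ between two adjacent equal letters deletes those letters. After finitely many such moves, $\Delta$ becomes a diagram $\Delta'$ disjoint from the interior of $\gamma$. The band move along $\gamma$ now absorbs $O$, and its result is isotopic to $\Delta'$. Finally, the inverse band moves take $\Delta'$ back to $\Delta$.
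\end{proof}

Suppose that $W(u)=(a,b)$ is regular. Work in a chart over which $V_l$ and $V_r$ are trivialised, and write $\s=(\s_l,\s_r)$. A tangent direction is {\em good} if its conormal $\xi$ satisfies
$$\s_l(\xi)\,\s_r(\xi)<0 .$$
By (\ref{symbol}), there are good directions at every point. The condition is open in the point, in the direction and in $j^2u$. A segment is {\em good} if its direction is good at each of its points. Along such a segment one can decrease $a$ without decreasing $b$, as follows.

Let $I=[s_-,s_+]\times\{0\}$ be a good segment in coordinates $(s,n)$. Assume that $b>0$ on $I$, and that $a_0(s)=a(s,0)$ has only simple zeros, none at $s_\pm$. Let $R=[s_-,s_+]\times[-n_0,n_0]$ be so thin that $b>0$ on $R$ and $F_l\cap R$ consists of graphs $s=s(n)$, one through each zero of $a_0$, on which $a_s\neq0$. Take a smooth function $a_1\leq a_0$ with simple zeros, equal to $a_0$ near $s_\pm$. Fix a smooth function $\beta(\tau)$ supported in $[-1,1]$, with $\beta(0)=1$ and $\tau\beta'(\tau)<0$ for $0<|\tau|<1$. Put
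$$G(s,\tau)=a_0(s)+\beta(\tau)\bigl(a_1(s)-a_0(s)\bigr).$$

\begin{slemma}
Zero is a regular value of $G$. There is a negligible family $w_\e$, supported inside $R$, such that:

\noindent
$(a)$ On the part $|n|\geq\e$ of $R$, the difference $W(u+w_\e)-W(u)$ tends uniformly to zero with all its derivatives.

\noindent
$(b)$ On the part $|n|\leq2\e$, the left component of $W(u+w_\e)$, as a function of $s$ and $\tau=n/\e$, tends to $G$ with all its derivatives.

\noindent
$(c)$ For small $\e$, the right component is positive on $R$, and $W(u+w_\e)$ is regular.
\end{slemma}

\begin{proof}
Consider a zero of $G$. If $\tau=0$ or $|\tau|\geq1$, then $G_s\neq0$, because the zeros of $a_1$ and $a_0$ are simple. If $a_1(s)=a_0(s)$, then $a_1'(s)=a_0'(s)$ since $a_1\leq a_0$, and again $G_s=a_0'\neq0$. In the remaining case $G_\tau\neq0$.

Write $\s_l(s),\s_r(s)$ for the components of $\s(dn)$ along $I$. Define $\Psi(s,\tau)$ by
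$$\partial_\tau^3\Psi=\beta(\tau)\,\frac{a_1(s)-a_0(s)}{\s_l(s)},\qquad\Psi=0\ \mbox{ for }\tau\leq-1,$$
and put $w_\e=\kappa(n)\,\e^3\,\Psi(s,n/\e)$, with $\kappa$ supported in $(-n_0,n_0)$.

For $\tau\geq1$, $\Psi$ is a polynomial of degree at most $2$ in $\tau$. So for $|n|\geq\e$ the function $w_\e$ and each of its derivatives are $O(\e)$. This proves $(a)$.

For $|n|\leq2\e$ and small $\e$, we have $\partial_s^i\partial_n^jw_\e=\e^{3-j}\,\partial_s^i\partial_\tau^j\Psi$. Hence the family is negligible, and the only derivative of order at most $3$ that survives in the limit is $\partial_n^3w_\e$. By (\ref{operator}), $W(u+w_\e)(s,\e\tau)$ tends, with all derivatives in $(s,\tau)$, to
$$W(u)(s,0)+\partial_\tau^3\Psi\cdot\s(dn)=\Bigl(G,\ \ b(s,0)+\beta\,(a_1-a_0)\frac{\s_r}{\s_l}\Bigr).$$
This proves $(b)$. The second component is at least $b(s,0)>0$, because $I$ is good. Together with $(a)$ and the first assertion, this gives $(c)$.
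\end{proof}

The region $G\leq0$ is easy to describe. It contains the vertical lines on which $a_0\leq0$, misses those on which $a_1>0$, and meets each of the others in an interval around $\tau=0$. By $(a)$ and $(b)$, for small $\e$ the new left flecnodal curve in $R$ is as follows in three cases.
\smallskip

\noindent
(I) {\em $a_0>0$, and $a_1$ has two zeros.} The new curve is a single circle. This is a birth.
\smallskip

\noindent
(II) {\em $a_0$ has two zeros and is positive between them, and $a_1<0$.} The two arcs running from the bottom of $R$ to the top are replaced by an arc joining the bottom ends and an arc joining the top ends. This is the band move along the part of $I$ between the zeros.
\smallskip

\noindent
(III) {\em $a_0$ and $a_1$ have one zero each.} The new curve is again a single arc with the same ends, but it has grown a finger along $I$, up to the zero of $a_1$. If $s_*$ is fixed, with $a_1(s_*)<0<a_0(s_*)$, then this arc meets the segment $\{s_*\}\times[0,n_0]$ exactly once, and transversally.

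\begin{lemma}\label{moves}
Let $W(u)$ be regular, and let $\Delta'$ be obtained from its diagram by a birth or a band move. There is an arbitrarily small $w$ such that $W(u+w)$ is regular and its diagram is isotopic to $\Delta'$.
\end{lemma}

\begin{proof}
Suppose that the move is a left one. For a birth, trivialise $V_l$ and $V_r$ so that $a,b>0$ in the disc concerned, and apply (I) to a short good segment in it.

For a band move, take a chart containing the rectangle $T$, and trivialisations for which $b>0$ on $T$ and $a>0$ inside $T$. Call two interior points of $T$ equivalent if they are joined inside $T$ by a polygonal line with good edges. There are two independent good directions at each point, so the equivalence classes are open. Hence there is only one class. Add a short good segment transverse to $F_l$ at each of the two sides of $T$ lying on $F_l$, join these segments, and erase the loops. We obtain an embedded polygonal arc $\gamma$ with good edges, transverse to $F_l$ at its ends, which defines the given move. We may assume that consecutive edges are not collinear.

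We realise the move along any such arc by induction on the number of edges. If there is one edge, lengthen it slightly and apply (II).

Otherwise, let $I$ be the first edge, slightly lengthened at both ends. Choose affine coordinates $(s,n)$ in which $I$ lies on $n=0$ and the second edge lies on the half-line $s=s_*$, $n\geq0$. Take $R$ so thin that $\gamma\cap R$ consists of the first edge and the initial piece $\{s_*\}\times[0,n_0]$ of the second. Apply (III), with the zero of $a_1$ just beyond $s_*$. Let $\gamma'$ be the part of $\gamma$ that starts at the point where the second edge leaves the finger.

The arc $\gamma'$ has one edge fewer, and its edges are still good, since the deformation is $C^2$-small. Inside $R$, the old curve with $\gamma$ and the new curve with $\gamma'$ form two embedded tripods with the same three ends on $\partial R$. These are isotopic, so the move along $\gamma'$ gives a diagram isotopic to $\Delta'$. The induction hypothesis completes the proof.
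\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\Delta$ be admissible, with crossings $x_1,\ldots,x_k$, $k\geq1$. By Proposition~\ref{sections}, it is the diagram of a regular section $e$ equal to $W$ outside a compact set.
\medskip

\noindent
{\bf Step 1: creating the crossings}.\ ~
By Lemma~\ref{jet}, there is an arbitrarily small $u$ such that $W(u)$ and $e$ have the same $1$-jet at each $x_i$. The section
$$e+\sum_i\kappa\bigl((x-x_i)/\e\bigr)\,\bigl(W(u)-e\bigr)$$
tends to $e$ in $C^1$ as $\e\to0$. For small $\e$ it is regular, it has the same zeros as $e$, and its diagram is isotopic to $\Delta$. Replacing $e$ by it, we may assume that $e=W(u)$ near the $x_i$.
\medskip

\noindent
{\bf Step 2: removing the other crossings}.\ ~
Choose a compact subsurface $N\subset H\smallsetminus\{x_1,\ldots,x_k\}$ whose interior contains the support of $e-W(u)$. Let $Z$ be the closure of $H\smallsetminus N$ in $H$. The Ray Lemma gives a section $u'$, arbitrarily close to $u$, such that the homotopy
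$$(a_t,b_t)=(1-t)\,W(u')+t\,e,\qquad0\leq t\leq1,$$
is constant near $Z$ and has no zeros on $N$. Since $A$ is onto, Thom's transversality theorem allows us to make $W(u')$ regular by a $C^\infty$-small change of $u'$ inside $N$.
\medskip

\noindent
{\bf Step 3: surgery}.\ ~
Perturb the homotopy slightly inside $N$, keeping its ends, so that $\{a_t=0\}$ and $\{b_t=0\}$ are smooth surfaces in $H\times[0,1]$ on which $t$ is a Morse function, with all critical values distinct. Over $N$ these two surfaces are disjoint. Hence the diagram of $(a_t,b_t)$ changes by isotopy, except at finitely many moments, when it undergoes a birth, a band move or a death.

The crossings $x_i$ are present throughout, so Lemma~\ref{death} replaces each death by band moves. Thus finitely many births, band moves and isotopies lead from the diagram of $W(u')$ to $\Delta$. An isotopy carries a move to a move of the same kind, so Lemma~\ref{moves} realises the moves one after another by arbitrarily small deformations.

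The resulting surface has a regular cubic class in $H$, with diagram isotopic to $\Delta$. A last $C^\infty$-small perturbation inside $H$ makes it generic and does not change the isotopy class. \fin

\subsection{Proof of Theorem~\ref{discs}}

Give the boundary of a hyperbolic disc its natural orientation. By Theorem~A$(a)$, the sign of each end point of the flecnodal diagram is the index of that godron. By Theorem~A$(b)$, the sum is $2$. So the condition is necessary.

Conversely, take a disc diagram, and orient $\partial\DD$ so that the signs add up to $2$. We first realise its cyclic sequence of signs.

Consider a smooth Jordan curve $J$ in the $(x,y)$-plane on which $y$ is a Morse function. Mark a critical point with $+$ if the interior of $J$ is locally convex there, and with $-$ otherwise. Every cyclic sequence of signs with sum $2$ can be read counterclockwise on such a curve. Indeed, the circle gives $(+,+)$. Any longer sequence has two adjacent opposite signs; delete them and realise the shorter sequence by induction. In the appropriate arc on which $y$ is monotone, insert a small zigzag with one maximum and one minimum of $y$. The curve bends in opposite senses at these two points, so their marks are opposite. The zigzag and its mirror image give the two possible orders.

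Let $h$ be a smooth function vanishing transversally on $J$, negative inside and positive outside. Choose $\f$ with $\f_{xx}=h$, and consider the graph of
$$f=\frac{y^2}{2}+\e\f(x,y)$$
over a large open disc containing $J$. For small $\e>0$ we have $f_{yy}>0$ and
$$f_{xx}f_{yy}-f_{xy}^2=\e\,\bigl(h+O(\e)\bigr),\qquad(f_{yy},-f_{xy})=(1,0)+O(\e),$$
with all derivatives. The first formula shows that the graph has a hyperbolic disc $H$ whose boundary is $C^\infty$-close to $J$ in the coordinates $(x,y)$. The second shows that the asymptotic direction along $\partial H$ is $C^\infty$-close to the $x$-direction. So the godrons correspond to the critical points of $y$ on $J$.

Near a critical point, the horizontal half-lines entering the interior of $J$ point towards it exactly when its mark is $+$. Thus the indices of the godrons are the marks. Since $f_{yy}>0$, the natural orientation of $\partial H$ is counterclockwise (for the standard orientation of $\R^3$). All this persists when we perturb $f$ slightly to make the surface generic.

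By Theorem~A$(a)$, the left and right branches now arrive at $\partial H$ in the same pattern as those of the given diagram arrive at $\partial\DD$. Hence there is a homeomorphism $\DD\to\overline H$, which is a diffeomorphism of the interiors, carrying the given diagram to a diagram $\Delta$ that coincides with $(F_l,F_r)$ near $\partial H$.

Since $H_1(H;\Z_2)=0$, the diagram $\Delta$ is admissible. By Proposition~\ref{sections}, its number of crossings has the same parity as the number of hyperbonodes in $H$, which is odd by Theorem~A$(b)$. So $\Delta$ has a crossing, and Theorem~\ref{main} provides the required surface. \fin

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alpoge} {\bf Alp\"oge L.}, Announcement of smooth counterexamples to the Loewner and Carath\'eodory conjectures, online post, 19 August 2026 (as described in \cite{AU}).

\bibitem{AU} {\bf Ando N., Umehara M.}, {\em A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, arXiv:2610.34036.

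\bibitem{CG} {\bf Craizer M., Garcia R.A.}, {\em Quadratic points of surfaces in projective $3$-space}, arXiv:1711.10743.

\bibitem{Eliashberg} {\bf Eliashberg Ya.M.}, {\em Surgery of singularities of smooth mappings}, Math. USSR Izv. {\bf 6} (1972), 1302--1326.

\bibitem{FG} {\bf Freitas B., Garcia R.}, {\em Inflection points on hyperbolic tori of $\mathbb S^3$}, Quart. J. Math. (2018), doi:10.1093/qmath/hax058.

\bibitem{Gromov} {\bf Gromov M.}, {\em Partial Differential Relations}, Springer, 1986.

\bibitem{KU} {\bf Kazarian M., Uribe-Vargas R.}, {\em Characteristic points, fundamental cubic form and Euler characteristic of projective surfaces}, Moscow Math. J. {\bf 20}:3 (2020); arXiv:2005.03481.

\bibitem{OT} {\bf Ovsienko V., Tabachnikov S.}, {\em Hyperbolic Carath\'eodory conjecture}, Proc. Steklov Inst. Math. {\bf 258} (2007), 178--193.

\bibitem{Panov} {\bf Panov D.A.}, {\em Special points of surfaces in the three-dimensional projective space}, Funct. Anal. Appl. {\bf 34}:4 (2000), 276--287.

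\bibitem{U} {\bf Uribe-Vargas R.}, {\em A projective invariant for swallowtails and godrons, and global theorems on the flecnodal curve}, Moscow Math. J. {\bf 6} (2006), 731--768; arXiv:math/0412484.

\bibitem{U2} {\bf Uribe-Vargas R.}, {\em On projective umbilics: a geometric invariant and an index}, J. Singularities {\bf 17} (2018), 81--90.

\end{thebibliography}
}

\end{document}
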